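\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{defn}{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\diff}{Diff}

\begin{document}

\title[Nonstandard Realizations by Baire Category]{Nonstandard Smooth
  Realizations of Liouville Rotations by Baire Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Fayad, Saprykina and Windsor
  that every Liouville rotation has a volume preserving $C^\infty$
  realization on every compact connected manifold of dimension at
  least two with an effective circle action, and a uniquely ergodic
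  one on tori. We apply Baire's theorem to pairs formed by a
  diffeomorphism and a factor map onto the rotation. For a generic
  pair the factor map is invertible.
\end{abstract}

\maketitle

\section{Introduction}

A volume preserving diffeomorphism is a \emph{smooth realization} of
any automorphism to which it is measure-theoretically isomorphic. An
irrational rotation of the circle realizes itself, and its
realizations on other manifolds are called \emph{nonstandard}. Anosov
and Katok \cite{AK} found the first of these, for a dense set of
angles that their method did not identify. Fayad, Saprykina and
Windsor \cite{FSW}, following the quantitative approach of \cite{FS},
reached every Liouville angle. The purpose of this note is to give a
simpler proof of their two theorems.

\begin{defn}
  Write $\|t\|$ for the distance from $t$ to $\Z$. An irrational
  $\alpha$ is Liouville if $\liminf_{q\to\infty}q^k\|q\alpha\|=0$ for
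  every $k>0$.
\end{defn}

Put $\T=\R/\Z$ and $R_\alpha(y)=y+\alpha$ for $y\in\T$. The letter
$\lambda$ stands for Lebesgue measure in any dimension, and smooth
volumes are normalized to have mass one. The $C^\infty$
diffeomorphisms of a compact manifold $M$ that preserve a smooth
volume $\mu$ form, in the $C^\infty$ topology, a completely metrizable
topological group $\diff^\infty(M,\mu)$.

\begin{thm}[\cite{FSW}]\label{thm:general}
  Suppose that $\T$ acts smoothly and effectively on a compact
  connected manifold $M$ of dimension $d\geq2$, with or without
  boundary, and preserves a smooth volume $\mu$. If $\alpha$ is
  Liouville, then some $T\in\diff^\infty(M,\mu)$ is
  measure-theoretically isomorphic to $R_\alpha$, and in particular is
  ergodic.
\end{thm}

\begin{thm}[\cite{FSW}]\label{thm:torus}
  If $\alpha$ is Liouville and $d\geq2$, then some uniquely ergodic
  $T\in\diff^\infty(\T^d,\lambda)$ is measure-theoretically isomorphic
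  to $R_\alpha$.
\end{thm}

The proof in \cite{FSW} is an induction with periodic approximations
and nested partitions. It uses an isomorphism criterion from
\cite{AK}, bounds on the higher derivatives of composed conjugacies,
and, for Theorem~\ref{thm:torus}, distribution estimates along every
orbit. The later variants in \cite{Ba,Be} are also built by successive
conjugations. Fayad and Katok \cite[\S2.4]{FK} list realizations of
this kind among the non-generic constructions, in which each step must
be linked to the earlier ones.

Our observation is that the construction becomes generic once the
factor map onto $R_\alpha$ is recorded along with the diffeomorphism.
It is then enough to perturb a single pair, and the ingredients just
listed are not needed. The only derivative estimate is the chain rule
for a linear change of scale. Unique ergodicity is inherited from
translations of the torus and requires no estimate.

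Several of the ideas we use are borrowed. Category arguments in the
closure of a conjugacy class go back to \cite{AK} and to Fathi and
Herman \cite{FH}. Isomorphism theorems were proved by category, in
spaces of joinings, by Burton and Rothstein \cite{BR}. Closest to our
argument, Downarowicz and Glasner \cite{DG} showed that a generic
member of certain spaces of topological skew products is isomorphic to
its base. Haupt and J\"ager \cite{HJ} gave smooth examples of this
kind on $\T^2$, and obtained unique ergodicity by passing through
conjugates of ergodic translations. In those two papers the factor map
is a fixed projection, and such a map cannot be an isomorphism for the
volume. The idea of making thin slices into small cubes is from
\cite{AK,FSW}, and the smoothing of a permutation one transposition at
a time appears in Foreman and Weiss \cite{FW}. Rescaling a fixed map
by $q$ is used in \cite{FS,FSW} and, on the circle, by Matsumoto
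\cite{Ma}. Apart from textbook facts, everything we use is proved
below.

\section{Construction}

\subsection{Outline}

Fix $M$, $\mu$ and $\alpha$ as in Theorem~\ref{thm:general}, and
denote the action by $(S_t)_{t\in\T}$. Off a null set, $M$ is a
product $\Omega\times\T$, and the projection $\pi$ to $\T$ is a factor
map from $S_\alpha$ to $R_\alpha$. We take the closure $\cZ$ of the
set of all conjugates of the pair $(S_\alpha,\pi)$. For $(T,f)\in\cZ$,
the map $f$ is an isomorphism as soon as every function on $M$ can be
approximated by functions of $f$. This is a countable family of open
conditions. To see that each is dense, we find conjugacies $h_q$ which
barely move the pair $(S_\alpha,\pi)$, but for which $h_q(x,y)$ is
nearly independent of $x$.

\subsection{Reduction}

We need only the following weak form of \cite[Proposition 5.2]{FK},
which has a direct proof.

\begin{prop}\label{prop:chart}
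  There are a connected open set $\Omega\subset\R^{d-1}$ of measure
  one and a diffeomorphism $\Gamma$ from $\Omega\times\T$ onto an open
  subset of $M\setminus\partial M$ such that $\Gamma_*\lambda=\mu$ and
  $S_t\Gamma(x,y)=\Gamma(x,y+t)$.
\end{prop}

\begin{proof}
  Let $M_0$ be the set of interior points with trivial stabilizer. For
  an effective circle action on a connected manifold, the principal
  orbit theorem \cite[Theorem IV.3.1]{Br} says that $M_0$ is open and
  dense and that $B=M_0/\T$ is connected. Every other interior point
  is fixed by some $S_{1/k}$ with $k\geq2$. These fixed sets are
  submanifolds with empty interior, so $\mu(M_0)=1$.

  Put $n=d-1$ and give the $n$-manifold $B$ a complete Riemannian
  metric. The exponential map at a point takes an open set
  $\Omega_0\subset\R^n$, star-shaped about $0$, diffeomorphically onto
  the complement of the cut locus, which is a closed null set
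  \cite[Theorem 10.34]{Lee}. As $\Omega_0$ is contractible, the
  principal circle bundle $M_0\to B$ is trivial over it. Thus an open
  set of full measure in $M$ is equivariantly diffeomorphic to
  $\Omega_0\times\T$. By invariance, $\mu=\rho(x)\,dx\,dy$ there, with
  $\rho$ smooth and positive.

  To remove $\rho$, change the coordinate $x$ to
  \[
    \Phi(x)=\Bigl(n\int_0^1\rho(sx)s^{n-1}\,ds\Bigr)^{1/n}x .
  \]
  This map is smooth and preserves the direction of $x$. For a unit
  vector $e$ we have $|\Phi(re)|^n=n\int_0^r\rho(se)s^{n-1}\,ds$, so
  $\Phi$ is injective and, by polar coordinates, has Jacobian $\rho$.
  Take $\Omega=\Phi(\Omega_0)$.
\end{proof}

From now on we identify $\Omega\times\T$ with its image and put
$\pi(x,y)=y$, which defines $\pi$ almost everywhere on $M$. When
$M=\T^d$, we let $S_t$ translate the last coordinate and take
$\Omega=(0,1)^{d-1}$.

\subsection{Factor Maps and Measure-Theoretic Isomorphism}

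We shall use a standard fact about measure preserving maps $u_n$
between two compact metric spaces with Borel probability measures:
\begin{equation}\label{eq:fact}
  \parbox{0.85\textwidth}{if $u_n\to u$ in measure, then $u$ is
    measure preserving, and $\psi\circ u_n\to\psi\circ u$ in $L^1$ for
    every integrable $\psi$.}
\end{equation}
For continuous $\psi$ the convergence follows from the bounded
convergence theorem, and it shows that $u$ preserves measure. The
general case follows by density, since composition with $u_n$ or $u$
is an isometry in $L^1$.

Let $\cF$ be the space of measure preserving maps
$f:(M,\mu)\to(\T,\lambda)$, modulo null sets, with the metric
$\int\|f-f'\|\,d\mu$. It is complete by \eqref{eq:fact}. Each
$H\in\diff^\infty(M,\mu)$ acts as a homeomorphism of
$\diff^\infty(M,\mu)\times\cF$ by
\[
  H\cdot(T,f)=(HTH^{-1},\,f\circ H^{-1}).
\]
Let $\cZ$ be the closure of the orbit of $(S_\alpha,\pi)$ under this
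action. It is nonempty, invariant and completely metrizable. For
$\varphi\in L^1(M)$ and $\epsilon>0$ put
\[
  \cU(\varphi,\epsilon)=\bigl\{(T,f)\in\cZ:\
  \|\varphi-\psi\circ f\|_1<\epsilon
  \text{ for some }\psi\in L^1(\T)\bigr\}.
\]
By \eqref{eq:fact} this set is open in $\cZ$. Fix a dense sequence
$(\varphi_i)$ in $L^1(M)$.

\begin{lem}\label{lem:iso}
  If $(T,f)\in\cU(\varphi_i,1/k)$ for all $i,k\geq1$, then $f$ is a
  measure-theoretic isomorphism from $T$ to $R_\alpha$.
\end{lem}

\begin{proof}
  The identity $f\circ T=f+\alpha$ holds almost everywhere for each
  pair in the orbit of $(S_\alpha,\pi)$. It passes to limits: if
  $(T_n,f_n)\to(T,f)$, then $f_n\circ T_n-f\circ T_n\to0$ in measure
  because $T_n$ preserves $\mu$, and $f\circ T_n\to f\circ T$ in
  measure by \eqref{eq:fact} applied to $\psi=e^{2\pi if}$.

  The isometry $\psi\mapsto\psi\circ f$ from $L^1(\T)$ to $L^1(M)$ has
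  dense range by hypothesis, so it is onto. Embed $M$ in some $\R^m$
  and write each coordinate function as a function of $f$. This gives
  a measurable map $\gamma$ on $\T$ with $\gamma(f(z))=z$ for almost
  every $z\in M$. Since $f_*\mu=\lambda$, also $f(\gamma(y))=y$ for
  almost every $y\in\T$. Hence $f$ is invertible modulo null sets.
\end{proof}

\subsection{Construction of the Conjugating Maps}

The conjugacies will be rescaled copies of one map, which does not
depend on $\alpha$ and for which no derivative bounds are required.

\begin{lem}\label{lem:model}
  For every $\delta>0$ there are a step function $c:[0,1)\to\Omega$
  and a volume preserving diffeomorphism $g=(g_1,g_2)$ of
  $\Omega\times(0,1)$, equal to the identity off a compact set, such
  that
  \[
    |g_1(x,y)-c(y)|<\delta
  \]
  outside a set of measure less than $\delta$.
\end{lem}

\subsubsection{A Discontinuous Model}

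Choose a compact connected $K\subset\Omega$ with
$\lambda(K)>1-\delta/2$. Take a grid of closed cubes in $\R^{d-1}$ of
diameter less than $\delta$, so fine that the cubes $Q_1,\dots,Q_N$
meeting $K$ lie in $\Omega$. Put $J_j=[\frac{j-1}N,\frac jN)$ for
$1\leq j\leq N$. Call the $N^2$ congruent boxes $Q_i\times J_j$
\emph{cells}, and call two cells adjacent if they share a face.

All grid cubes through a given point of $K$ are among the $Q_i$, and
$K$ is connected. So any two cells are joined by a chain of adjacent
cells, and every permutation of the cells is a product of
transpositions of adjacent ones. Two adjacent cells form a box. They
are exchanged by a \emph{half-turn} of that box, that is, by reversing
about its center the coordinate normal to the common face and one
other coordinate. Extend each half-turn by the identity outside its
box. Then some finite product $P$ of half-turns satisfies
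\[
  P(Q_i\times J_j)=Q_j\times J_i\qquad(1\leq i,j\leq N)
\]
up to null sets. For $y\in J_j$ let $c(y)$ be the center of $Q_j$. The
first component of $P(x,y)$ is within $\delta$ of $c(y)$ for almost
every $(x,y)\in K\times(0,1)$.

\subsubsection{Proof of Lemma~\ref{lem:model}}

We claim that a half-turn agrees, outside a set of arbitrarily small
measure, with a volume preserving diffeomorphism compactly supported
in its open box. The lemma follows by replacing each factor of $P$
with such a diffeomorphism. Indeed, all the maps preserve measure, so
the errors add up, and we can make the product $g$ agree with $P$
outside a set of measure less than $\delta/2$.

To prove the claim, we may assume after an affine change of variables
that the box is $(-1,1)^d$ and the half-turn is
$\sigma(z_1,z_2,z')=(-z_1,-z_2,z')$. Let
\[
  w=(1-z_1^2)(1-z_2^2),\qquad X=(\partial_2w,\,-\partial_1w,\,0).
\]
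For $0<a<1$ and fixed $z'$, the level set $\{w=a\}$ is a simple closed
curve on which $X\neq0$. It is therefore a periodic orbit of $X$, and
its period $\tau(a)$ is smooth in $a$ by the implicit function
theorem. The involution $\sigma$ preserves $X$ and maps this orbit to
itself without fixed points, so it acts on the orbit as the flow for
time $\tau(a)/2$.

Take $\chi\in C_c^\infty\bigl((0,1)\times(-1,1)^{d-2}\bigr)$ equal to
$1$ on a large compact set. The vector field
$\frac12\chi(w,z')\tau(w)X$ is smooth and compactly supported in the
box. It is divergence free, because $X$ is divergence free and $w$ and
$z'$ are constant along $X$. Its time-one map equals $\sigma$ wherever
$\chi(w,z')=1$, and the rest of the box has measure as small as we
wish. \qed

\subsubsection{Rescaling}

We also write $S_t(x,y)=(x,y+t)$ on $\Omega\times\R$. Extend $g$ to
$\Omega\times\R$ so that it commutes with $S_1$, and extend $c$ with
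period one. For an integer $q\geq1$ put
\[
  L_q(x,y)=(x,qy),\qquad h_q=L_q^{-1}\,g\,L_q .
\]
The map $h_q$ preserves volume and commutes with $S_{1/q}$. It is the
identity for $x$ outside a compact set $K'\subset\Omega$ that does not
depend on $q$. So it descends to $\Omega\times\T$ and extends by the
identity to an element of $\diff^\infty(M,\mu)$. It preserves each
slice $\Omega\times[\frac jq,\frac{j+1}q]$, whence
\begin{equation}\label{eq:slice}
  \|\pi\circ h_q^{\pm1}-\pi\|\leq1/q\quad\text{on }\Omega\times\T .
\end{equation}
The first component of $h_q(x,y)$ is $g_1(x,qy)$, and
$(x,y)\mapsto(x,qy)$ preserves $\lambda$ on $\Omega\times\T$. Thus
Lemma~\ref{lem:model} and \eqref{eq:slice} show that, outside a set of
measure less than $\delta$,
\begin{equation}\label{eq:curve}
  \operatorname{dist}\bigl(h_q(x,y),\,(c(qy),y)\bigr)<\delta+1/q
\end{equation}
in the flat metric of $\R^{d-1}\times\T$.

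\subsection{Analytic Properties}

The next lemma is the only place where we use that $\alpha$ is
Liouville rather than merely irrational.

\begin{lem}\label{lem:converge}
  There is a sequence $q_n\to\infty$ with
  $h_{q_n}\cdot(S_\alpha,\pi)\to(S_\alpha,\pi)$ in $\cZ$.
\end{lem}

\begin{proof}
  On $\Omega\times\R$ write $gS_tg^{-1}=S_t+E_t$. The $\R^d$-valued
  function $E_t(x,y)$ is smooth in $(t,x,y)$ and has period one in $t$
  and in $y$. It vanishes when $x\notin K'$ and when $t=0$. By the
  mean value theorem in $t$, there are constants $C_k$, depending on
  $g$, with $\|E_t\|_{C^k}\leq C_k\|t\|$. Since $L_q$ is linear and
  $L_qS_\alpha L_q^{-1}=S_{q\alpha}$,
  \[
    h_qS_\alpha h_q^{-1}=L_q^{-1}\,gS_{q\alpha}g^{-1}\,L_q
    =S_\alpha+L_q^{-1}\circ E_{q\alpha}\circ L_q .
  \]
  The last term has $C^k$ norm at most $C_kq^k\|q\alpha\|$. Choose
  $q_n\geq n$ with $q_n^n\|q_n\alpha\|<1/n$. Along this sequence the
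  bound tends to zero for every $k$. Outside the fixed compact set
  $K'\times\T$ the conjugates equal $S_\alpha$, so
  $h_{q_n}S_\alpha h_{q_n}^{-1}\to S_\alpha$ in $\diff^\infty(M,\mu)$.
  Finally $\pi\circ h_{q_n}^{-1}\to\pi$ by \eqref{eq:slice}.
\end{proof}

\subsection{Completing the Construction}

\begin{prop}\label{prop:dense}
  Each set $\cU(\varphi,\epsilon)$ is dense in $\cZ$.
\end{prop}

\begin{proof}
  The orbit of $(S_\alpha,\pi)$ is dense in $\cZ$, and
  $H\cdot\cU(\varphi\circ H,\epsilon)=\cU(\varphi,\epsilon)$. So it is
  enough to show that $(S_\alpha,\pi)$ lies in the closure of
  $\cU(\varphi,\epsilon)$ for all $\varphi$ and $\epsilon$.
  Approximating $\varphi$ in $L^1$ within $\epsilon/2$ and halving
  $\epsilon$, we may assume that $\varphi$ is smooth with compact
  support in $\Omega\times\T$. Let $A>0$ bound both $|\varphi|$ and
  the Lipschitz constant of $\varphi$ on $\R^{d-1}\times\T$.

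  Construct $c$ and $h_q$ with $\delta=\epsilon/(4A)$, and put
  $\psi_q(y)=\varphi(c(qy),y)$. For $q>1/\delta$, inequality
  \eqref{eq:curve} gives
  \[
    \|\varphi-\psi_q\circ\pi\circ h_q^{-1}\|_1
    =\|\varphi\circ h_q-\psi_q\circ\pi\|_1
    \leq A(\delta+1/q)+2A\delta<\epsilon .
  \]
  Thus $h_q\cdot(S_\alpha,\pi)\in\cU(\varphi,\epsilon)$ for all large
  $q$, and Lemma~\ref{lem:converge} finishes the proof.
\end{proof}

By Baire's theorem $\bigcap_{i,k}\cU(\varphi_i,1/k)$ is a dense
$G_\delta$ subset of $\cZ$. By Lemma~\ref{lem:iso}, each pair in it
consists of a realization of $R_\alpha$ and an isomorphism. This
proves Theorem~\ref{thm:general}. \qed

\section{Unique Ergodicity}

Now let $M=\T^d=\T^{d-1}\times\T$ and $\mu=\lambda$. We begin with a
well-known lemma.

\begin{lem}\label{lem:Gdelta}
  The pairs $(T,f)\in\cZ$ with $T$ uniquely ergodic form a $G_\delta$
  set.
\end{lem}

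\begin{proof}
  Let $(\theta_i)$ be a dense sequence in $C^0(\T^d)$. Let $\cV_{i,k}$
  be the open set of pairs $(T,f)\in\cZ$ such that, for some $n\geq1$,
  \[
    \max_{\T^d}\,\biggl|\frac1n\sum_{j=0}^{n-1}\theta_i\circ T^j
    -\int\theta_i\,d\lambda\biggr|<\frac1k .
  \]
  If $T$ is uniquely ergodic, its Birkhoff averages of continuous
  functions converge uniformly to the integral
  \cite[Theorem 6.19]{Wa}, so $(T,f)$ lies in every $\cV_{i,k}$.
  Conversely, if $(T,f)$ lies in every $\cV_{i,k}$, integrate the
  averages against a $T$-invariant probability measure $\nu$. This
  gives $\int\theta_i\,d\nu=\int\theta_i\,d\lambda$ for all $i$, so
  $\nu=\lambda$.
\end{proof}

\begin{prop}\label{prop:ue}
  The pairs $(T,f)\in\cZ$ with $T$ uniquely ergodic are dense in
  $\cZ$.
\end{prop}

\begin{proof}
  Unique ergodicity is invariant under conjugacy, so again it is
  enough to approximate $(S_\alpha,\pi)$. For $\beta\in\T^{d-1}$ let
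  $T_\beta(x,y)=(x+\beta,y+\alpha)$. For $v\in\Z^{d-1}$ the shear
  $H_v(x,y)=(x+yv,y)$ belongs to $\diff^\infty(\T^d,\lambda)$, and
  \[
    H_v\cdot(S_\alpha,\pi)=(T_{\alpha v},\pi).
  \]
  The vectors $\alpha v$ are dense in $\T^{d-1}$ and $\cZ$ is closed,
  so $(T_\beta,\pi)\in\cZ$ for every $\beta$. Let $\beta\to0$ through
  vectors for which $1,\alpha,\beta_1,\dots,\beta_{d-1}$ are
  rationally independent. These translations $T_\beta$ are uniquely
  ergodic by Weyl's theorem, and they tend to $S_\alpha$.
\end{proof}

Lemma~\ref{lem:Gdelta} and Proposition~\ref{prop:ue} give a second
dense $G_\delta$ subset of $\cZ$. By Baire's theorem it meets
$\bigcap_{i,k}\cU(\varphi_i,1/k)$. For a pair $(T,f)$ in both sets,
$T$ is uniquely ergodic and isomorphic to $R_\alpha$. This proves
Theorem~\ref{thm:torus}. \qed

\end{document}
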